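\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\med}{\operatorname{med}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gap}{\operatorname{gap}}

\title{Strategic Mediators in Every Metric Space:\\ The Optimal Ratio Is $2$, $3$ or Infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the location of one facility when strategic agents report through strategic mediators, each of whom minimizes the total distance of his own agents. Babaioff, Feldman and Tennenholtz proved that on trees the best competitive ratio of a randomized two-sided incentive compatible mechanism is $2$. We determine the best ratio on every metric space with at least two points. It is $2$ if and only if the space is a \emph{median space}. On any other space it is $3$ if the problem without mediators has an optimal truthful rule, and infinite otherwise. For deterministic mechanisms the best ratio is $3$ on median spaces and infinite on all others. We also find the exact ratios for every fixed division of the population among the mediators, which improves the known guarantees already on trees. Our mechanism for median spaces is incentive compatible for every outcome of its random choices.
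\end{abstract}

\section{Introduction}

A decision maker often hears from representatives and not from the people affected. Consider a federation that has to adopt a policy, where each region sends one delegate. A citizen wants the policy to be close to her own position, a delegate wants it to be close on average to the citizens of his region, and the federation cares about all citizens. Both citizens and delegates may lie. How much does this cost, and how does the answer depend on the geometry of the policies?

Babaioff, Feldman and Tennenholtz~\cite{BFT} modeled this situation as facility location with \emph{strategic mediators}. They call a mechanism \emph{agent-side incentive compatible} (IC) if truthfulness is dominant for an agent whose mediator is truthful, and \emph{mediator-side IC} if it is dominant for a mediator whose agents are truthful. A mechanism with both properties is \emph{two-sided IC}. Their main theorem states that on a tree the best competitive ratio of a randomized two-sided IC mechanism is $2$. For deterministic mechanisms it is $3$.

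Trees do not cover a policy with two independent issues, or even a choice among three equidistant candidates. We remove the assumption on the metric altogether. Two notions are needed to state the result. A \emph{median} of three points is a point $p$ such that $d(x,p)+d(p,y)=d(x,y)$ for every two of them, $x$ and $y$. A metric space is a \emph{median space} if every triple has exactly one median. Trees, grids, hypercubes, median graphs and $L_1$ spaces are examples. An \emph{exact rule} is a (possibly randomized) mechanism for the problem without mediators that, for every number of agents, is truthful and always outputs an optimal location.

\begin{theorem}\label{th:main}
Let $X$ be a metric space with at least two points. The best competitive ratio of a randomized two-sided IC mechanism on $X$ is
\begin{compactitem}
\item $2$, if $X$ is a median space;
\item $3$, if $X$ is not a median space and has an exact rule;
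\item infinite, in all other cases.
\end{compactitem}
The best ratio of a deterministic two-sided IC mechanism is $3$ if $X$ is a median space, and infinite otherwise. All the finite ratios are attained.
\end{theorem}

The space need not be finite, compact, complete or geodesic. For finite spaces, Proposition~\ref{pr:finite} turns the existence of an exact rule into a condition on distances. For example, the vertex sets of the cycles of lengths $4$, $3$ and $5$ have ratios $2$, $3$ and $\infty$, respectively.

Theorem~\ref{th:main} follows from a finer statement. Suppose there are $k\ge2$ mediators, and mediator $i$ represents a fixed rational \emph{share} $w_i>0$ of the agents, whose total number is arbitrary. Write $w(S)=\sum_{i\in S}w_i$ and
\[
\beta=\min\{w(S) : S\subseteq[k],\ w(S)\ge 1/2\},\qquad
\sigma=\sum_{i=1}^k\frac{w_i}{1-w_i},\qquad w_{\max}=\max_i w_i .
\]

\begin{theorem}\label{th:shares}
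Let $X$ be a metric space with at least two points, fix the shares $w$, and consider the following table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & randomized & deterministic\\ \hline
$X$ is a median space & $1/\big(\beta^2+(1-\beta)^2\big)$ & $2/\beta-1$\\
$X$ is not a median space & $1+2/\sigma$ & $2/w_{\max}-1$
\end{tabular}
\end{center}
\begin{compactenum}[(a)]
\item No mediator-side IC mechanism for $w$ has a competitive ratio below the corresponding entry.
\item If $X$ is a median space, both entries are attained by two-sided IC mechanisms.
\item If $X$ is not a median space, the randomized (deterministic) entry is attained by a two-sided IC mechanism when $X$ has an exact rule (a deterministic exact rule). When it has none, no randomized (deterministic) two-sided IC mechanism for $w$ has a finite ratio.
\end{compactenum}
\end{theorem}

On median spaces, and in particular on trees, the ratios are strictly below $2$ and $3$ unless the mediators can be split into two groups of equal share. On every other space, $k$ equal shares give the entries $3-2/k$ and $2k-1$.

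The upper bounds have short proofs and adapt known aggregation rules. Our main contribution is the lower bound for all spaces that are not median. We let the number of agents grow, so that a mediator becomes a player with a linear cost function. Incentive compatibility then forces an exact identity between the costs of any two players. We use it to show that every space that is not median contains pairs of points between which the influence of a coalition is, in the limit, the sum of the influences of its members. Thus some small mediator has a substantial influence, and he uses it even when he is almost indifferent.

\subsection{Related Work}

The model and the results for trees are from~\cite{BFT}. On the line, mediator-side IC mechanisms were studied earlier by Dekel et al.~\cite{DFP}, Procaccia and Tennenholtz~\cite{PT} and Lu et al.~\cite{LWZ}. The work on distributed facility location~\cite{FV,FKVZ,DKV} also aggregates representatives of groups, but there the representatives are chosen by the mechanism and are not players.

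Strategyproof classification with shared inputs is the mediator-side problem on subsets of a Hamming cube. Meir, Procaccia and Rosenschein~\cite{MPR} obtained the tight ratios $3$ and $2$ for two classifiers, and analyzed random dictators. Meir, Almagor, Michaely and Rosenschein~\cite{MAMR} constructed a particular class of classifiers on which no mechanism beats $3-2/k$. They also introduced the dictator probabilities that we use in Section~\ref{ssc:rmm}. Theorem~\ref{th:shares} shows that their bound holds on every space that is not median.

Our mechanism for median spaces samples the stationary distribution of the \emph{sequential deliberation} process of Fain, Goel, Munagala and Sakshuwong~\cite{FGMS}, run on the mediators' optimal points. The process and its coordinatewise analysis are theirs; they proved a ratio of $1.208$ on median graphs without mediators. What is new is that with mediators it is exactly optimal for every vector of shares. The importance of median spaces for deterministic ordinal voting was shown by Nehring and Puppe~\cite{NP}.

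Our lower bound is in the spirit of Hylland's theorem~\cite{Hyl}, which says that with unrestricted cardinal utilities over at least three alternatives, a unanimous truthful rule is a random dictatorship. Dutta, Peters and Sen~\cite{DPS} proved a limit version for ever finer grids of utilities. Barber\`a, Bogomolnaia and van der Stel~\cite{BBS} showed that smooth truthful rules split into terms that each depend on one player, and Lemma~\ref{le:identity} is a relative of this fact that needs no smoothness. These theorems do not apply directly here, since a mediator's cost must be a sum of distances. We do not use them.

\section{Model and Solution Concept}\label{sec:model}

Let $(X,d)$ be a metric space. There are $n$ agents with private locations in $X$. They are partitioned among $k$ mediators, and mediator $i$ has a publicly known number $n_i=w_in$ of agents. If the facility is at $p$, an agent pays her distance to $p$. Mediator $i$ pays the sum $\cost_i(p)$ of his agents' costs, and the social cost is $\cost(p)=\sum_i\cost_i(p)$. A point is \emph{optimal} for a finite multi-set, or for a finite set of weighted points, if it minimizes the (weighted) total distance to it.

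Each agent reports a point to her mediator, and mediator $i$ reports a list of $n_i$ points. He is truthful if he forwards what he received. A mechanism maps the $k$ lists to a distribution over $X$, and all players minimize expected cost. The mechanism is \emph{agent-side IC} if no agent can gain by changing her own entry from her true location, whatever the other entries are. It is \emph{mediator-side IC} if no mediator can gain by changing his list from the true one, whatever the other lists are. It is \emph{two-sided IC} if it is both.

A mechanism is \emph{$\rho$-competitive} if on truthful reports its expected social cost is always at most $\rho\cdot\inf_p\cost(p)$. In Theorem~\ref{th:main} a mechanism has to handle all $k$ and all $n_1,\dots,n_k$. A \emph{mechanism for $w$} has to handle only the sizes proportional to $w$.

\begin{observation}\label{ob:majority}
A point $z$ that carries more than half of the weight of a finite weighted set is its unique optimal point.
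\end{observation}
\begin{proof}
Moving the facility from $z$ to $p$ adds $d(z,p)$ to the distance of $z$, and saves at most $d(z,p)$ for any other point.
\end{proof}

\begin{observation}\label{ob:coalition}
Suppose that some players have the same cost function up to positive factors, and that truthfulness is dominant for each of them. Then no joint deviation of these players reduces their cost.
\end{observation}
\begin{proof}
Let them deviate one at a time. No step reduces the common cost.
\end{proof}

\subsection{Exact Rules}

Given $w$, fix positive integers $r_1,\dots,r_k$ proportional to it. For a list $A$ of $N$ points, we say that mediator $i$ has \emph{population} $A$ if his list consists of $r_i$ copies of $A$.

\begin{lemma}\label{le:exact}
Let $M$ be a mediator-side IC mechanism for $w$ with a finite ratio. If all mediators have population $A$, then $M$ outputs an optimal point of $A$ with probability $1$. If $M$ is two-sided IC, then $X$ has an exact rule, which is deterministic if $M$ is.
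\end{lemma}
\begin{proof}
If all entries equal $p$, a finite ratio forces the outcome $p$. Hence the mediators can jointly obtain any point, and the first claim follows from Observation~\ref{ob:coalition}. For the second, consider the rule that maps $A$ to this outcome. A lie by one agent of $A$ is a joint deviation in $M$ by agents at the same location, so by Observation~\ref{ob:coalition} it does not help her.
\end{proof}

This proves the last sentence of Theorem~\ref{th:shares}. Call two distinct points a \emph{tie} if they form the entire set of optimal points of some finite weighted set. The next proposition is not needed for the two theorems, and we prove it in Appendix~\ref{ap:missing}.

\begin{proposition}\label{pr:finite}
A finite metric space has an exact rule if and only if $|d(z,x)-d(z,y)|\in\{0,d(x,y)\}$ for every tie $\{x,y\}$ and every point $z$. In this case it has a deterministic exact rule.
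\end{proposition}

Three equidistant points satisfy this condition and have no median, so their ratio is $3$. On the $5$-cycle with vertices $0,\dots,4$, the weights $(3,0,3,1,1)$ give the costs $(9,10,9,10,10)$. So $\{0,2\}$ is a tie, vertex $3$ violates the condition, and the ratio is infinite.

\subsection{Median Spaces}

In a median space we write $\med(x,y,z)$ for the median of a triple. We use one standard fact (see~\cite{vdV,Bow}).

\begin{fact}\label{fa:cube}
Every finite subset of a median space is contained in a finite set $Y$ that is closed under $\med$. Such a set can be identified with a subset of a finite cube $\{0,1\}^E$ so that $d(x,y)=\sum_{e\in E}\lambda_e|x_e-y_e|$ for some $\lambda_e>0$, and $\med$ is the coordinatewise majority.
\end{fact}

Fix a point $o\in X$ for breaking ties, and call a set $Y\ni o$ as in Fact~\ref{fa:cube} a \emph{chart}. For a finite multi-set $A$, let $A^+$ be $A$ if $|A|$ is odd, and $A$ with an extra copy of $o$ otherwise. The following is well known; a proof is in Appendix~\ref{ap:missing}.

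\begin{observation}\label{ob:med}
In a median space $A^+$ has a unique optimal point, denoted $\Med(A)$. It is also optimal for $A$. It lies in every chart containing $A$, where it is the coordinatewise majority of $A^+$.
\end{observation}

\section{Deterministic Two-Sided IC Mechanisms}\label{sec:det}

On a median space, let $\ell_i$ be $\Med$ of the list reported by mediator $i$. The \emph{Weighted Median Mechanism} (WMM) outputs $\Med$ of the multi-set that has $n_i$ copies of $\ell_i$ for each $i$. This is the median of medians of~\cite{DFP,PT,BFT}. On a space with a deterministic exact rule, the \emph{Largest Mediator Mechanism} (LMM) applies that rule to the list of a fixed mediator of share $w_{\max}$.

\begin{theorem}\label{th:det}
WMM is two-sided IC and $(2/\beta-1)$-competitive. LMM is two-sided IC and $(2/w_{\max}-1)$-competitive.
\end{theorem}

\subsection{Analysis of WMM}\label{ssc:wmm}

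Call $\varphi\colon X^k\to X$ \emph{monotone} if it maps $Y^k$ into $Y$ for every chart $Y$, and each coordinate of its value is a non-decreasing function of the same coordinate of its arguments.

\begin{lemma}\label{le:monotone}
If $\varphi$ is monotone, then locating the facility at $\varphi(\ell_1,\dots,\ell_k)$ is two-sided IC.
\end{lemma}
\begin{proof}
Take a chart containing all entries before and after a deviation. Costs are sums over coordinates, so it suffices to consider one coordinate. There the outcome is a non-decreasing function of an agent's reported bit, so her true bit is a best report. The outcome is also non-decreasing in the bit of $\ell_i$. When mediator $i$ is truthful, that bit is shared by at least half of his agents, so he weakly prefers it and cannot gain by changing it.
\end{proof}

By Observation~\ref{ob:med} the lemma applies to WMM. For the ratio, take a chart containing all agents and fix a coordinate $e$. Name its two values so that a fraction $x\le1/2$ of the agents have the value $1$. The coordinate contributes $\lambda_enx$ to the optimal cost. Let $S$ be the set of mediators whose $\ell_i$ has the value $1$. At least half of the agents of each of them have this value, so
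\begin{equation}\label{eq:half}
x\ge w(S)/2 .
\end{equation}
If WMM picks the value $0$, it is optimal in this coordinate. If it picks $1$, then $w(S)\ge1/2$, and hence $w(S)\ge\beta$. The ratio in this coordinate is then $(1-x)/x\le2/\beta-1$.

\subsection{Analysis of LMM}

The chosen mediator gets an optimal point by being truthful, and his agents face a truthful rule. No other player affects the outcome. So LMM is two-sided IC. Its ratio follows from the next lemma, since $\cost_i(p)\le\cost(p)$.

\begin{lemma}\label{le:dictator}
If $\ell$ minimizes $\cost_i$, then $\cost(\ell)\le\cost(p)+2\frac{1-w_i}{w_i}\cost_i(p)$ for every point $p$.
\end{lemma}
\begin{proof}
We have $n_i\,d(\ell,p)\le\cost_i(\ell)+\cost_i(p)\le2\cost_i(p)$. Moving from $p$ to $\ell$ does not increase $\cost_i$, and adds at most $d(\ell,p)$ for each of the other $n-n_i$ agents.
\end{proof}

\section{Randomized Two-Sided IC Mechanisms}\label{sec:rand}

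On a median space, the \emph{Sequential Median Mechanism} (SMM) computes $\ell_1,\dots,\ell_k$ as above and proceeds as follows.
\begin{compactitem}
\item Draw pairs of mediators $(i_1,j_1),(i_2,j_2),\dots$, with all entries independent and distributed according to $w$. Stop at the first $L$ with $i_L=j_L$.
\item Let $p_L=\ell_{i_L}$, and let $p_t=\med(\ell_{i_t},\ell_{j_t},p_{t+1})$ for $t=L-1,\dots,1$.
\item Locate the facility at $p_1$.
\end{compactitem}
The expected number of pairs is $1/\sum_iw_i^2\le k$.

On a space with an exact rule, the \emph{Random Mediator Mechanism} (RMM) picks mediator $i$ with probability $w_i/((1-w_i)\sigma)$ and applies the rule to his list.

\begin{theorem}\label{th:rand}
SMM is two-sided IC for every fixed outcome of its draws, and it is $1/(\beta^2+(1-\beta)^2)$-competitive. RMM is two-sided IC and $(1+2/\sigma)$-competitive.
\end{theorem}

\subsection{Analysis of SMM}

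For fixed draws, $p_1$ is a monotone function of $\ell_1,\dots,\ell_k$, so Lemma~\ref{le:monotone} applies. For the ratio, fix a coordinate, define $x$ and $S$ as in Section~\ref{ssc:wmm}, and let $u=w(S)$. Let $q$ be the probability that $p_1$ has the value $1$.

If $i_1$ and $j_1$ are both in $S$, then $p_1$ has the value $1$. If neither is, it has the value $0$. Otherwise the drawing continues and $p_1$ inherits the value of $p_2$, which is $1$ with conditional probability $q$. Thus $q=u^2+2u(1-u)q$, that is, $q=u^2/(u^2+(1-u)^2)$.

If $u=0$, then SMM is optimal in this coordinate. Otherwise, by~\eqref{eq:half}, its ratio there is
\[
\frac{q(1-x)+(1-q)x}{x}=1+q\Big(\frac1x-2\Big)\le1+\frac{2q(1-u)}{u}=\frac1{u^2+(1-u)^2}.
\]
Since $\max\{u,1-u\}\ge\beta$, this is at most $1/(\beta^2+(1-\beta)^2)$.

\subsection{Analysis of RMM}\label{ssc:rmm}

The choice of the mediator does not depend on the reports, so RMM is two-sided IC for the same reason as LMM. By Lemma~\ref{le:dictator}, for every $p$ its expected cost is at most $\cost(p)+\frac2\sigma\sum_i\cost_i(p)=(1+2/\sigma)\cost(p)$.

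\section{Lower Bounds on Two-Sided IC Mechanisms}\label{sec:lower}

Parts (b) and (c) of Theorem~\ref{th:shares} follow from Lemma~\ref{le:exact} and Theorems~\ref{th:det} and~\ref{th:rand}. In this section we prove part (a). Throughout, $M$ is a mediator-side IC mechanism for $w$ with a finite ratio $\rho$.

\subsection{From Mechanisms to Linear Schemes}

Fix $m\ge2$. A \emph{type} is a non-zero vector $\mu\in\R^m_{\ge0}$. We write $|\mu|=\sum_j\mu_j$ and $\Omega=\R^m_{>0}$, and $e_1,\dots,e_m$ are the unit vectors.

\begin{definition}
A \emph{scheme} is a bounded map $f$ from $k$-tuples of types to $\R^m$ such that
\[
\ip{\mu^i}{f(\mu^i,\mu^{-i})}\le\ip{\mu^i}{f(\nu,\mu^{-i})}
\]
for every player $i$ and all types $\mu^1,\dots,\mu^k,\nu$. Its \emph{value} is the function $c(\mu)=\ip{\mu}{f(\mu,\dots,\mu)}$.
\end{definition}

Fixing the type of a player leaves a scheme for the others. By Observation~\ref{ob:coalition}, we also get a scheme, with the same value, by \emph{merging} several players, that is, by always giving them a common type. Merging all players shows that $c$ is a minimum of linear functions. So $c$ is concave, and $f(\mu,\dots,\mu)$ is a supergradient of $c$ at $\mu$.

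For $z=(z_1,\dots,z_m)\in X^m$ let $c_z(\mu)=\inf_{p\in X}\sum_j\mu_jd(z_j,p)$. If $z$ has diameter at most $R$, then a point at distance more than $R$ from every $z_j$ is worse than $z_1$. Hence $c_z$ is $2R$-Lipschitz in the $\ell_1$ norm. A \emph{cost function of $X$} is a pointwise limit $c=\lim_Nc_{z^N}$, where the tuples $z^N\in X^m$ have bounded diameters.

\begin{lemma}\label{le:limit}
Every cost function $c$ of $X$ is the value of a $k$-player scheme $f$ with the following properties.
\begin{compactenum}[(i)]
\item If $|\mu^i|=1$ for all $i$ and $\bar\mu=\sum_iw_i\mu^i$, then $\ip{\bar\mu}{f(\mu^1,\dots,\mu^k)}\le\rho\,c(\bar\mu)$.
\item Suppose $M$ is deterministic, $\varnothing\ne S\subsetneq[k]$ and $\rho<2/w(S)-1$. If all players outside $S$ have type $e_j$, then coordinate $j$ of $f$ is $0$.
\end{compactenum}
\end{lemma}
\begin{proof}
For each type $\mu$ choose non-negative integer vectors $[\mu]_N$ of sum $N$ such that $[\mu]_N/N\to\mu/|\mu|$, with $[e_j]_N=Ne_j$. Give mediator $i$ the population that has $([\mu^i]_N)_j$ agents at $z^N_j$ for each $j$, listed in this order. Let $f^N(\mu^1,\dots,\mu^k)_j$ be the expected distance from $z^N_j$ to the outcome of $M$.

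If $R$ bounds the diameters, the expected average distance of the agents from the outcome is at most $\rho R$. So $f^N$ takes values in $[0,(\rho+1)R]^m$. Let $f$ be the pointwise limit of $f^N$ along a non-principal ultrafilter. Mediator-side IC and $\rho$-competitiveness are weak inequalities, and in the limit they show that $f$ is a scheme satisfying (i). By Lemma~\ref{le:exact}, $\ip{[\mu]_N}{f^N(\mu,\dots,\mu)}=c_{z^N}([\mu]_N)$, so the value of $f$ is $c$.

For (ii), consider populations of size $N$. Suppose all entries outside $S$ equal $p$, and some reports of $S$ lead to an outcome $q\ne p$. Give the mediators of $S$ the population with $\lfloor N/2\rfloor+1$ agents at $q$ and the rest at $p$. Its unique optimal point is $q$, which they can jointly obtain. By Observation~\ref{ob:coalition}, the truthful outcome is $q$. Only a fraction $x=w(S)(\lfloor N/2\rfloor+1)/N$ of all agents are at $q$, so $\rho\ge1/x-1$. This is false for large $N$. Hence for large $N$ the outcome is always $p$, and we take $p=z_j^N$.
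\end{proof}

\subsection{Schemes with Two Players}

Let $g$ be a two-player scheme with value $c$. Denote the costs of the two players by
\[
V_\nu(\theta)=\ip{\theta}{g(\theta,\nu)},\qquad W_\mu(\theta)=\ip{\theta}{g(\mu,\theta)} .
\]
Each is the minimum of a bounded family of linear functions of $\theta$, and so is concave and Lipschitz. The vector $g(\mu,\nu)$ is a supergradient both of $V_\nu$ at $\mu$ and of $W_\mu$ at $\nu$.

\begin{lemma}\label{le:identity}
If the type $\theta$ is a non-negative combination of the types $\mu$ and $\nu$, then
\[
W_\mu(\theta)+V_\nu(\theta)=c(\theta)+\ip{\theta}{g(\mu,\nu)} .
\]
\end{lemma}
\begin{proof}
All four terms are positively homogeneous in $\theta$, so it suffices to consider $\theta_s=(1-s)\mu+s\nu$ with $s\in[0,1]$. For $0\le s\le t\le1$ let
\[
G(s,t)=g(\theta_s,\theta_t)-g(\mu,\theta_t)-g(\theta_s,\nu)+g(\mu,\nu),\qquad H(s,t)=\ip{\nu-\mu}{G(s,t)} .
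\]
The lemma asserts that $\ip{\theta_s}{G(s,s)}=0$.

For any type $\tau$, the concave Lipschitz function $r\mapsto V_\tau(\theta_r)$ is the integral of its supergradient $\ip{\nu-\mu}{g(\theta_r,\tau)}$. Hence
\[
\ip{\theta_s}{g(\theta_s,\tau)-g(\mu,\tau)}=\int_0^s\ip{\nu-\mu}{g(\theta_r,\tau)-g(\mu,\tau)}\,dr .
\]
Subtract the case $\tau=\nu$ from the case $\tau=\theta_t$, and argue in the same way for the second player. This gives
\begin{equation}\label{eq:envelope}
\ip{\theta_s}{G(s,t)}=\int_0^sH(r,t)\,dr,\qquad \ip{\theta_t}{G(s,t)}=-\int_t^1H(s,r)\,dr .
\end{equation}
Since $\theta_t-\theta_s=(t-s)(\nu-\mu)$, we obtain
\[
(t-s)H(s,t)=-\int_0^sH(r,t)\,dr-\int_t^1H(s,r)\,dr .
\]
Let $C$ bound $|H|$, and fix $\eta>0$. If $(s,t)$ is in the region $t-s\ge\eta$, then so are all the pairs in the two integrals. Induction on $h$ shows that in this region
\[
|H(s,t)|\le\frac{C}{h!}\Big(\frac{2(s+1-t)}{\eta}\Big)^h\qquad\text{for all }h\ge0 .
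\]
Thus $H(s,t)=0$ whenever $s<t$. The first equation of~\eqref{eq:envelope} with $t=s$ completes the proof.
\end{proof}

A \emph{flat} of $c$ is a non-empty open convex cone $U\subseteq\Omega$ on which $c$ is linear.

\begin{lemma}\label{le:flat}
Let $U$ and $U'$ be flats of $c$. Then $W_\mu$ is the same function for all $\mu\in U$, $V_\nu$ is the same function for all $\nu\in U'$, and $g$ is constant on $U\times U'$.
\end{lemma}
\begin{proof}
Fix any type $\nu$, and consider a segment from $\mu$ to $\mu+t\nu$ inside $U$, with $t>0$. By Lemma~\ref{le:identity}, $W_\mu+V_\nu$ is affine on it. Both summands are concave, so each is affine. Thus $V_\nu$ is affine on every segment in $U$ parallel to $\nu$. As $g(\mu,\nu)$ is a supergradient, the slope of $V_\nu$ at $\mu\in U$ in direction $\nu$ is $\ip{\nu}{g(\mu,\nu)}=W_\mu(\nu)$.

We show that this slope does not depend on $\mu$. Take any closed segment in $U$, and $t>0$ such that $\mu\pm t\nu\in U$ for every $\mu$ on it. Cut it into $2L$ equal parts at points $\mu^0,\dots,\mu^{2L}$. The increments $\delta_l=V_\nu(\mu^l)-V_\nu(\mu^{l-1})$ are non-increasing in $l$, and are $O(1/L)$ in absolute value. By concavity,
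\[
2V_\nu(\mu^{2l-1})\ge V_\nu(\mu^{2l-2}\pm t\nu)+V_\nu(\mu^{2l}\mp t\nu),
\]
which means that $t\,|W_{\mu^{2l}}(\nu)-W_{\mu^{2l-2}}(\nu)|\le\delta_{2l-1}-\delta_{2l}$. The right-hand sides sum to at most $\delta_1-\delta_{2L}$, which tends to $0$. So the slopes at the two ends agree. This proves the first claim, and the second is symmetric.

Call the two common functions $W$ and $V$. Since $W$ is concave, it is differentiable at some $\nu^0\in U'$; let $y$ be the gradient. Then $g(\mu,\nu^0)=y$ for all $\mu\in U$, and so $V(\mu)=\ip{\mu}{y}$ on $U$. For $(\mu,\nu)\in U\times U'$ the vector $g(\mu,\nu)$ is a supergradient of $V$ at $\mu$, and therefore equals $y$.
\end{proof}

\subsection{The Bounds for Median Spaces}\label{ssc:pull}

Let $c=\lim c_{z^N}$ be a cost function of $X$, and let $f$ be given by Lemma~\ref{le:limit}. The limits $d_{jl}=\lim d(z_j^N,z_l^N)$ exist, since they equal $c(e_j+e_l)$ for $j\neq l$. Write $v^j=(d_{j1},\dots,d_{jm})$ and $D=d_{12}$. By Observation~\ref{ob:majority}, the cone
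\[
B_j=\{\mu\in\Omega:\mu_j>|\mu|/2\}
\]
is a flat, on which $c(\mu)=\ip{\mu}{v^j}$.

Let $F(S)$ be the vector output by $f$ when the players in $S$ have a common type in $B_1$ and the others have a common type in $B_2$. Then $F([k])=v^1$ and $F(\varnothing)=v^2$. For any other $S$, merging each side and applying Lemma~\ref{le:flat} shows that $F(S)$ does not depend on the two types. The number $F(S)_2$ measures how far $S$ pulls the facility away from the second point.

\begin{lemma}\label{le:pull}
For $\varnothing\ne S\subsetneq[k]$ we have $F(S)_1+F(S)_2\ge D$ and
\[
F(S)_2\le\frac{(\rho-1)D}{2}\cdot\frac{w(S)}{1-w(S)} .
\]
If $M$ is deterministic and $\rho<2/w(S)-1$, then $F(S)_2\le0$. Both upper bounds also hold with $F(S)_1$ in place of $F(S)_2$ and $1-w(S)$ in place of $w(S)$.
\end{lemma}
\begin{proof}
The first inequality is the triangle inequality. Let $u=w(S)$. In Lemma~\ref{le:limit}(i), let the type of $S$ tend to $(e_1+e_2)/2$ within $B_1$, and let the other type tend to $e_2$ within $B_2$. We get
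\[
\frac u2\big(F(S)_1+F(S)_2\big)+(1-u)F(S)_2\le\rho\cdot\frac u2D ,
\]
which gives the displayed bound.

For the deterministic claim, let $g$ be the merged scheme and fix $\mu\in B_1$. For all $\nu\in B_2$ we have $\ip{\nu}{F(S)}\le\ip{\nu}{g(\mu,e_2)}$. Letting $\nu\to e_2$ gives $F(S)_2\le g(\mu,e_2)_2$, which is $0$ by Lemma~\ref{le:limit}(ii). The last claim is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shares}(a), first row]
Take $c=c_z$ for a pair $z$ of distinct points, and take $S$ with $w(S)=\beta<1$. By Lemma~\ref{le:pull},
\[
1\le\frac{\rho-1}2\Big(\frac\beta{1-\beta}+\frac{1-\beta}\beta\Big),
\]
which is $\rho\ge1/(\beta^2+(1-\beta)^2)$. If $M$ is deterministic and $\rho<2/\beta-1\le2/(1-\beta)-1$, then the lemma gives $0<D\le F(S)_1+F(S)_2\le0$, a contradiction.
\end{proof}

\subsection{Rigid Functions}

We next give a condition on $c$ that forces $F$ to be additive. Below, $U+U'$ is the Minkowski sum. It is an open convex cone when $U$ and $U'$ are.

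\begin{definition}
A concave function $c$ on the types is \emph{rigid} if it has flats $U_1\supseteq B_1$, $U_2\supseteq B_2$ and $U_3$, and there are types $\theta^1,\theta^2\in U_1+U_2$, such that for $j=1,2$:
\begin{compactitem}
\item $c$ is differentiable at $\theta^j$;
\item $\theta^j$ lies in the closure of $U_j$ and in the closure of $T=(U_1+U_3)\cap(U_2+U_3)$.
\end{compactitem}
\end{definition}

\begin{lemma}\label{le:two}
Let $g$ be a two-player scheme with a rigid value $c$, and let $\mu\in B_1$ and $\nu\in B_2$. Then $V_\mu$ and $V_\nu$ are rigid, and
\[
g(\mu,\mu)-g(\nu,\mu)=g(\mu,\nu)-g(\nu,\nu) .
\]
\end{lemma}
\begin{proof}
For $a,b\in\{1,2,3\}$, Lemma~\ref{le:flat} lets us write $W_a$, $V_b$ and $g_{ab}$ for the functions and the vector associated with $U_a$, $U_b$ and $U_a\times U_b$. By Lemma~\ref{le:identity},
\begin{equation}\label{eq:ab}
W_a(\theta)+V_b(\theta)=c(\theta)+\ip{\theta}{g_{ab}}\qquad\text{for all }\theta\in U_a+U_b .
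\end{equation}
In particular, $W_1+V_2$ and $W_2+V_1$ are differentiable at $\theta^1$ and $\theta^2$. If a sum of two concave functions has a unique supergradient at an interior point, then so does each summand. Hence $W_1,W_2,V_1,V_2$ are all differentiable at $\theta^1$ and $\theta^2$. Also $V_b(\theta)=\ip{\theta}{g_{ab}}$ on $U_a$. So $V_1=V_\mu$ and $V_2=V_\nu$ are rigid, with the same flats and types as $c$.

Now let $\psi=W_1-W_2$. By~\eqref{eq:ab} with $b=3$, it is linear on $T$ with gradient $g_{13}-g_{23}$. By definition, it is linear on $U_j$ with gradient $g_{1j}-g_{2j}$. It is differentiable at $\theta^j$, which lies in the closures of both of these open convex sets. The directions from $\theta^j$ into either set span $\R^m$, so both gradients equal $\nabla\psi(\theta^j)$. Therefore $g_{11}-g_{21}=g_{13}-g_{23}=g_{12}-g_{22}$.
\end{proof}

\begin{lemma}\label{le:additive}
If the cost function $c$ of Section~\ref{ssc:pull} is rigid, then $\sum_{i=1}^kF(\{i\})_2=D$.
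\end{lemma}
\begin{proof}
Fix $\mu\in B_1$ and $\nu\in B_2$. Take any scheme with a rigid value and at least two players, and fix the type of one player to $\mu$ or $\nu$. The value of the remaining scheme is $V_\mu$ or $V_\nu$ for the two-player scheme in which the remaining players are merged. By Lemma~\ref{le:two}, it is rigid again.

Let $i\ne j$ and $S\subseteq[k]\setminus\{i,j\}$. One at a time, fix the players of $S$ to $\mu$ and the other players except $i$ and $j$ to $\nu$. What is left is a two-player scheme with a rigid value, so
\[
F(S\cup\{i,j\})-F(S\cup\{j\})=F(S\cup\{i\})-F(S) .
\]
Thus adding $i$ to any set that does not contain it changes $F$ by $F(\{i\})-F(\varnothing)$. The lemma follows from $F(\varnothing)_2=0$ and $F([k])_2=D$.
\end{proof}

\subsection{The Bounds for All Other Spaces}

For a triple $z$ let
\[
s(z)=\tfrac12\big(d(z_1,z_2)+d(z_1,z_3)+d(z_2,z_3)\big),\qquad \gap(z)=c_z(1,1,1)-s(z) .
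\]
By the triangle inequality, every point has total distance at least $s(z)$ to the triple, with equality exactly for medians. Trying the point $z_1$ shows that $0\le\gap(z)\le d(z_1,z_2)$. The next two lemmas treat the two ways in which $X$ can fail to be median.

\begin{lemma}\label{le:nomedian}
If some triple has a positive gap, then $X$ has a rigid cost function with $D>0$.
\end{lemma}
\begin{proof}
Let $\gamma>0$ be the gap of some triple, and let $P\subseteq\R^2$ be the closure of $\{(s(z),\gap(z)):z\in X^3\}$. Among the points of $P$ whose second coordinate is at least $\gamma$, choose one whose first coordinate $s^*$ is smallest. It exists because $0\le\gap\le2s$. Take triples $z^N$ for which $(s(z^N),\gap(z^N))$ tends to this point. The functions $c_{z^N}$ are uniformly Lipschitz, so after passing to a subsequence they converge to a cost function $c$. It has $D\ge\gamma$.

Let $U_j=B_j$ for $j=1,2,3$. The closures of $B_1$ and $B_2$ together generate the cone spanned by $e_1$, $e_2$, $e_1+e_3$ and $e_2+e_3$. Hence $U_1+U_2=\{\mu\in\Omega:\mu_3<\mu_1+\mu_2\}$, and by symmetry $T=\{\mu\in\Omega:|\mu_1-\mu_2|<\mu_3\}$. The types $\theta^1=(2,1,1)$ and $\theta^2=(1,2,1)$ lie in the required sets. It remains to prove that $c$ is differentiable at $\theta^1$; the case of $\theta^2$ is symmetric.

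Let $K\subseteq\R^3_{\ge0}$ be the set of all subsequential limits of vectors $(d(z_j^N,p^N))_{j=1}^3$, where $p^N$ is any sequence in $X$. This set is closed. For $\mu\in\Omega$, nearly optimal points have bounded distance vectors, so $c(\mu)=\min_{y\in K}\ip{\mu}{y}$.

Let $y$ be a minimizer for $\theta^1$, obtained from points $p^N$. Then
\[
(y_1+y_2)+(y_1+y_3)=c(\theta^1)=d_{12}+d_{13},
\]
so the triangle inequality forces $y_2=d_{12}-y_1$ and $y_3=d_{13}-y_1$. Replace $z_1^N$ by $p^N$ along the subsequence that defines $y$. For the new triples, $s$ tends to $s^*-y_1$. The replacement lowers $c_z(1,1,1)$ by at most $d(z_1^N,p^N)$, which tends to $y_1$. So the gaps of the new triples have lower limit at least $\gamma$. The minimality of $s^*$ now gives $y_1=0$, that is, $y=v^1$.

Thus $v^1$ is the only minimizer for $\theta^1$. As $\mu\to\theta^1$, minimizers $y^\mu$ for $\mu$ stay bounded and therefore tend to $v^1$. Differentiability follows from
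\[
\ip{\mu-\theta^1}{y^\mu}\le c(\mu)-c(\theta^1)\le\ip{\mu-\theta^1}{v^1} .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:twomedians}
If every triple has a median and some triple has two, then $X$ has a rigid cost function with $D>0$.
\end{lemma}
\begin{proof}
We first find a copy of the graph metric of $K_{2,3}$, by a standard argument. Let $u\ne u'$ be medians of $b_1,b_2,b_3$, and scale the metric so that $d(u,u')=2$. The distances from a median to the triple are determined by the triple, so $d(b_j,u)=d(b_j,u')$. Let $a_j$ be a median of $b_j,u,u'$. Then $d(a_j,u)=d(a_j,u')=1$ and $d(b_j,a_j)=d(b_j,u)-1$. For $j\ne l$,
\[
2\ge d(a_j,a_l)\ge d(b_j,b_l)-d(b_j,a_j)-d(b_l,a_l)=2 .
\]
Take $z=(a_1,u,u',a_2,a_3)$ and $c=c_z$, so that $D=1$.

We claim that $c(\mu)=\min_{j\le5}\ip{\mu}{v^j}$. Given $p\in X$, let $a$ be the closest to $p$ of $a_1,a_2,a_3$. Put $t=\max\{0,1-d(a,p)\}$ and $r=\min\{d(u,p),2-t\}$. Both $u$ and $u'$ are at distance at least $t$ from $p$, so $t\le r\le2-t$. The distances from $p$ to $a$, to each other $a_j$, to $u$ and to $u'$ are at least
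\[
1-t,\qquad 1+t,\qquad r,\qquad 2-r,
\]
respectively. These are exactly the expected distances under the lottery that picks $a$, $u$ and $u'$ with probabilities $t$, $(2-t-r)/2$ and $(r-t)/2$. So for every type one of the five points is at least as good as $p$, which proves the claim.

For $j=1,2,3$ let $U_j$ be the set of $\mu\in\Omega$ for which $v^j$ alone attains the minimum. It is a flat, and it contains $B_j$ by Observation~\ref{ob:majority}. For $\tau=(2,1,1,1,1)$, the five values $\ip{\tau}{v^j}$ are $6,6,6,8,8$. The vectors
\[
v^1=(0,1,1,2,2),\qquad v^2=(1,0,2,1,1),\qquad v^3=(1,2,0,1,1)
\]
are linearly independent. So for $\{j,l,h\}=\{1,2,3\}$ there is a vector $\xi$ whose inner products with $v^j,v^l,v^h$ are $-1,1,0$. For small $\ee>0$ we have $\tau+\ee\xi\in U_j$ and $\tau-\ee\xi\in U_l$. Hence $\tau$ lies in the cone $U_j+U_l$ and in the closure of $U_j$. The open set $T\cap(U_1+U_2)$ thus contains $\tau$, and meets both $U_1$ and $U_2$. Choosing $\theta^j$ in its intersection with $U_j$ shows that $c$ is rigid.
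\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shares}(a), second row]
Suppose $X$ is not median. By Lemma~\ref{le:exact}, every triple has an optimal point. So either some triple has a positive gap, or every triple has a median and some triple has two. By Lemmas~\ref{le:nomedian} and~\ref{le:twomedians}, $X$ has a rigid cost function with $D>0$. Lemmas~\ref{le:additive} and~\ref{le:pull} give
\[
D=\sum_{i=1}^kF(\{i\})_2\le\frac{(\rho-1)D}2\,\sigma ,
\]
and so $\rho\ge1+2/\sigma$. If $M$ is deterministic and $\rho<2/w_{\max}-1$, then by Lemma~\ref{le:pull} no term of the sum is positive, which contradicts $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For one mediator, use $\Med$ or the exact rule. For more, use the mechanisms of Theorem~\ref{th:shares}. The entries in its first row are at most $2$ and $3$, with equality for two equal shares. In the second row, $\sigma>1$ gives $1+2/\sigma<3$, while $k$ equal shares give the lower bounds $3-2/k$ and $2k-1$. These tend to $3$ and to infinity. Finally, without an exact rule no ratio is finite, by Lemma~\ref{le:exact}.
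\end{proof}

\section{Conclusion}

The cost of one level of strategic mediation depends on only two features of the metric: whether it is median, and whether it has an exact rule. On median spaces it pays to aggregate the mediators' opinions. On all other spaces, no mechanism has a better worst case than handing the decision to one suitably chosen random mediator.

Our lower bounds let the number of agents grow while the shares stay fixed. They use compactness, and so they do not say how many agents are needed to come close to the limit. Finding this rate, and the best ratio when every mediator has few agents, remains open.

\appendix
\section{Missing Proofs of Section~\ref{sec:model}}\label{ap:missing}

\subsection{Proof of Proposition~\ref{pr:finite}}

We view weighted sets as vectors in $\R^X_{\ge0}$, and write $e_z$ for a unit weight at $z$.

Suppose first that the condition fails. Then some $\mu$ has the optimal set $\{x,y\}$, and $0<d(z,x)-d(z,y)<s\cdot d(x,y)$ for some $z$ and some $s<1$. For small $\ee>0$, the unique optimal point of $\mu+\ee se_x+\ee e_z$ is $x$, and that of $\mu+\ee se_x+\ee e_y$ is $y$. These are strict inequalities, so we may make $\mu$, $s$ and $\ee$ rational and scale the weights to integers. Under any rule that always outputs an optimal point, a group of agents at $z$ then gains by reporting $y$. By Observation~\ref{ob:coalition}, there is no exact rule.

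Now suppose that the condition holds, and fix the number of agents. There are finitely many multi-sets $A$ of this size. Choose $\tau\in\R^X_{>0}$ such that for each of them:
\begin{compactitem}
\item every optimal point of $A+\tau$ is optimal for $A$;
\item all points have different costs under $A+\tau$;
\item no three points have equal costs under $A+\tau+t(e_{z'}-e_z)$, for any $z,z'\in X$ and $t\in\R$.
\end{compactitem}
The first requirement holds for all small $\tau$, and the second excludes finitely many hyperplanes. So does the third. Indeed, no vector $d(x,\cdot)$ is a convex combination of two others, since it alone vanishes at $x$. Any three of these vectors are therefore affinely independent, and equality of three costs defines a subspace of codimension $2$. Adding one direction to it leaves a proper subspace.

Let the rule output the optimal point of $A+\tau$. Suppose an agent at $z$ reports $z'$, and follow the optimal point of $A+\tau+t(e_{z'}-e_z)$ as $t$ goes from $0$ to $1$. It changes finitely many times. When it changes from $x$ to $y$, the pair $\{x,y\}$ is a tie, and the function $h=d(\cdot,y)-d(\cdot,x)$ satisfies $h(z)>h(z')\ge-d(x,y)$. The condition then gives $h(z)\ge0$. So no change brings the facility closer to $z$, and the rule is truthful.\qed

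\subsection{Proof of Observation~\ref{ob:med}}

Let $Y$ be a chart containing $A$, and let $y\in\{0,1\}^E$ be the coordinatewise majority of $A^+$. We show by induction that for every $J\subseteq E$ some point of $Y$ agrees with $y$ on $J$. For $|J|\le2$ this holds because two strict majorities of $A^+$ intersect. For larger $J$, delete each of three different coordinates in turn, and take the median of the three points given by induction. Hence $y\in Y$.

Comparing coordinates shows that within $Y$ the point $y$ is optimal for $A$, and is the only optimal point for $A^+$. Let $Y'\supseteq Y$ be a larger chart. In the coordinates of $Y'$, the set $Y$ is still closed under majority, so the same induction shows that the best point of $Y'$ for $A^+$ lies in $Y$. It therefore equals $y$. Every point of $X$ belongs to some such $Y'$, so both optimality statements hold in all of $X$.\qed

\end{document}
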